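\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Int{{\sf int}}
\newcommand\cl{{\sf cl}}
\newcommand\RO{\mathcal{RO}}
\newcommand\deve{{\sf DeVe}}
\newcommand\mdeve{{\sf MDeVe}}
\newcommand\ndeve{{\sf NDeVe}}
\newcommand\ldeve{{\sf LDeVe}}
\newcommand\norm{{\sf Norm}}
\newcommand\LKHaus{{\sf LKHaus}}
\newcommand\Dim{{\sf Dim}}

\begin{document}

\title[De Vries duality without compactifications]{De Vries duality for normal and locally compact Hausdorff spaces without compactifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bezhanishvili, Morandi, and Olberding proved that the categories of normal spaces and of locally compact Hausdorff spaces are dually equivalent to categories of de Vries extensions. We give a short proof of this theorem from the definitions. It uses neither de Vries duality, nor its extension to completely regular spaces, nor any compactification. The same lemmas, together with the prime ideal theorem, yield Dimov duality and the equivalence between Dimov algebras and locally compact maximal de Vries extensions.
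\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of de Vries \cite{deV62} describes compact Hausdorff spaces by means of their algebras of regular open sets, equipped with a proximity relation. Bezhanishvili, Morandi, and Olberding \cite{BMO18a} carried this description over to completely regular spaces. Their dual objects are the maximal de Vries extensions, which are certain embeddings of de Vries algebras into complete and atomic Boolean algebras. The main theorem of their sequel \cite[Thms.~3.5 and~4.9]{BMO18b} states that the category $\norm$ of normal spaces is dually equivalent to the category $\ndeve$ of normal de Vries extensions, and that the category $\LKHaus$ of locally compact Hausdorff spaces is dually equivalent to the category $\ldeve$ of locally compact maximal de Vries extensions. They also show \cite[Thm.~7.12]{BMO18b} that $\ldeve$ is equivalent to the category $\Dim$ of Dimov algebras, and so recover the duality of \cite{Dim10}.

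The proof in \cite{BMO18b} works in the compact space of ends of a de Vries algebra. It depends on de Vries duality, on the correspondence between round filters and closed sets of ends, on the duality between de Vries extensions and compactifications, and on the identification of maximal extensions with Stone-\v{C}ech compactifications. The comparison with $\Dim$ needs, in addition, de Vries' form of Smirnov's theorem. Dimov, Ivanova-Dimova, and Tholen later developed a categorical method for extending dualities. With it they derived the duality of \cite{BMO18a} from de Vries duality and the Stone-\v{C}ech compactification \cite{DIT19}, and Dimov duality from a Stone-type duality for extremally disconnected spaces \cite{DIT21}.

In this article we prove the two dualities, the characterizations of normal and locally compact extensions behind them, and the equivalence with $\Dim$, without any of these results. The reason this is possible is that a de Vries extension $A\to\wp(X)$ already comes with a set of points. One computation shows that it is the inclusion of the regular open sets of a topology on $X$, and each axiom can then be read in $X$ itself. We rely only on Tarski duality and elementary topology. The two main dualities need no choice principle. New points are constructed just once, to represent a Dimov algebra, and there we use the prime ideal theorem.

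Several ingredients have appeared before. Proximities on the regular open sets of a space are due to de Vries. That the image of an extension consists of the regular open sets of $X$ is obtained in \cite{BMO18a} by way of the compactification. Our Lemma~\ref{lem: basis} isolates a computation usually made for spaces of filters (see \cite{deV62} and \cite[Sec.~3]{Mas22}). In place of the Stone-\v{C}ech compactification we use the largest interpolating relation contained in the relation $\cl(U)\subseteq V$. This device is due to Banaschewski and Pultr \cite{BP03}, and the same relation, described by rational scales, occurs in \cite[Sec.~7]{BMO18b}. The representation of Dimov algebras is Roeper's theorem \cite{Roe97}, and obtaining points from bounded ultrafilters is a familiar idea in that setting (see \cite{VDDB02,Dim10}). Our contribution is the direct route from the axioms to the dualities.

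Section~2 describes de Vries extensions, their morphisms, and maximality in terms of the space $X$. Sections~3 and~4 deduce the dualities for normal and for locally compact Hausdorff spaces. Section~5 treats Dimov algebras.

\section{De Vries extensions}

In this section we recall the definitions from \cite{deV62,BMO18a} and show that a de Vries extension is the same thing as a regular space with a proximity.

\subsection{De Vries algebras and regular open sets}

\begin{definition}
A \emph{de Vries algebra} is a complete Boolean algebra $A$ with a relation $\prec$ such that:
\begin{enumerate}
\item[(DV1)] $1\prec1$;
\item[(DV2)] if $a\prec b$, then $a\le b$;
\item[(DV3)] if $a\le b\prec c\le d$, then $a\prec d$;
\item[(DV4)] if $a\prec b$ and $a\prec c$, then $a\prec b\wedge c$;
\item[(DV5)] if $a\prec b$, then $\neg b\prec\neg a$;
\item[(DV6)] if $a\prec b$, then $a\prec c\prec b$ for some $c$;
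\item[(DV7)] $b=\bigvee\{a\mid a\prec b\}$.
\end{enumerate}
A map $\rho$ between de Vries algebras is a \emph{de Vries morphism} if:
\begin{enumerate}
\item[(M1)] $\rho(0)=0$;
\item[(M2)] $\rho(a\wedge b)=\rho(a)\wedge\rho(b)$;
\item[(M3)] if $a\prec b$, then $\neg\rho(\neg a)\prec\rho(b)$;
\item[(M4)] $\rho(b)=\bigvee\{\rho(a)\mid a\prec b\}$.
\end{enumerate}
Such maps are composed by $(\rho_2\star\rho_1)(b)=\bigvee\{\rho_2\rho_1(a)\mid a\prec b\}$.
\end{definition}

Any relation satisfying (DV6) is called \emph{interpolating}. Note that (DV1)--(DV5) make $\{a\mid a\prec b\}$ an ideal for each $b$.

\begin{definition}
Let $B$ be a complete and atomic Boolean algebra, viewed as a de Vries algebra with the relation $\le$.
\begin{enumerate}
\item A 1-1 de Vries morphism $\alpha:A\to B$ is a \emph{de Vries extension} if every element of $B$ is a join of meets from $\alpha[A]$.
\item A \emph{morphism} from $\alpha:A\to B$ to $\alpha':A'\to B'$ consists of a de Vries morphism $\rho:A\to A'$ and a complete Boolean homomorphism $\sigma:B\to B'$ with $\sigma\circ\alpha=\alpha'\star\rho$. Composing first components by $\star$ and second components by $\circ$ gives the category $\deve$.
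\item The extension $\alpha$ is \emph{maximal} if every de Vries extension $\gamma:C\to B$ with $\gamma[C]=\alpha[A]$ equals $\alpha\star\delta$ for some de Vries morphism $\delta:C\to A$. The maximal extensions form the full subcategory $\mdeve$.
\end{enumerate}
\end{definition}

By \emph{Tarski duality}, each complete and atomic Boolean algebra is isomorphic to a powerset, and the complete Boolean homomorphisms $\wp(X)\to\wp(X')$ correspond bijectively to the functions $f:X'\to X$ through $f\mapsto f^{-1}$.

Regular and normal spaces are assumed to be $T_1$, and the morphisms in every category of spaces are the continuous maps. The regular open subsets of a space $X$ are the complements of the closures of open sets. They form a complete Boolean algebra $\RO(X)$ in which
\[
U\wedge V=U\cap V,\qquad \neg U=X\setminus\cl(U),\qquad \bigvee U_i=\Int\,\cl\Big(\bigcup U_i\Big).
\]
Thus, $\cl(\neg U)=X\setminus U$ and $\cl(U\vee V)=\cl(U)\cup\cl(V)$. We write $U\lhd V$ for $\cl(U)\subseteq V$. This relation satisfies (DV1)--(DV5). If $X$ is regular, then $\RO(X)$ is a basis.

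For continuous $f:X'\to X$, define $f^*:\RO(X)\to\RO(X')$ by $f^*(U)=\Int\,\cl(f^{-1}(U))$. Since $\Int\,\cl$ preserves finite intersections of open sets, $f^*$ satisfies (M1) and (M2). Moreover,
\begin{equation}\label{eq: bounds}
f^{-1}(U)\subseteq f^*(U)\subseteq\neg f^*(\neg U)\subseteq f^{-1}(\cl(U)).
\end{equation}
The first inclusion holds because $f^{-1}(U)$ is open, the second by (M1) and (M2), and the third by the first applied to $\neg U$.

\subsection{De Vries extensions and proximities}

The next lemma supplies the topology.

\begin{lemma}\label{lem: basis}
Let $A$ be a complete Boolean algebra and $X$ a set. Suppose $\alpha:A\to\wp(X)$ preserves binary meets, $\alpha(1)=X$, and $\alpha(a)=\varnothing$ iff $a=0$. Then $\alpha[A]$ is a basis for a topology on $X$, and $\alpha$ is a Boolean isomorphism of $A$ onto $\RO(X)$. In particular, $\cl(\alpha(a))=X\setminus\alpha(\neg a)$.
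\end{lemma}

\begin{proof}
The family $\alpha[A]$ is closed under finite intersections, so it is a basis. The set $\alpha(c)$ misses $\alpha(a)$ iff $c\le\neg a$. So, for $S\subseteq A$, it misses $\bigcup\alpha[S]$ iff $c\le\neg\bigvee S$. Therefore,
\[
X\setminus\cl\Big(\bigcup\alpha[S]\Big)=\alpha\Big(\neg\bigvee S\Big).
\]
As $S$ varies, the left side runs through $\RO(X)$ and the right side through $\alpha[A]$. Finally, $\alpha$ preserves order, and if $\alpha(a)\subseteq\alpha(b)$, then $\alpha(a)$ misses $\alpha(\neg b)$, so $a\le b$. Thus, $\alpha:A\to\RO(X)$ is an order isomorphism.
\end{proof}

\begin{definition}
Let $X$ be a regular space.
\begin{enumerate}
\item We call a relation $R$ on $\RO(X)$ \emph{approximating} if it is contained in $\lhd$ and $V=\bigcup\{U\mid U\mathrel{R}V\}$ for each $V\in\RO(X)$.
\item A \emph{proximity on $X$} is an approximating relation $\prec$ satisfying (DV1)--(DV6), and hence also (DV7). We then write $[X,\prec]$ for the inclusion of the de Vries algebra $(\RO(X),\prec)$ into $\wp(X)$.
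\end{enumerate}
\end{definition}

\begin{proposition}\label{prop: objects}
Up to isomorphism, the de Vries extensions are exactly the maps $[X,\prec]$.
\end{proposition}

\begin{proof}
Let $\alpha:A\to\wp(X)$ be a de Vries extension. Applying (M3) to $1\prec1$ and using (M1) gives $\alpha(1)=X$. So Lemma~\ref{lem: basis} identifies $A$ with $\RO(X)$ and $\alpha$ with the inclusion.

Now let $X$ be any space with basis $\RO(X)$, and let $\prec$ satisfy (DV1)--(DV6). The inclusion $\RO(X)\to\wp(X)$ is 1-1 and satisfies (M1) and (M2). Axiom (M3) says that $\prec$ is contained in $\lhd$, and (M4) says that $V=\bigcup\{U\mid U\prec V\}$. The density condition says that each singleton is an intersection of basic open sets, that is, that $X$ is $T_1$. These three conditions hold iff $X$ is regular and $\prec$ is a proximity on $X$.
\end{proof}

This identification merely renames the elements of $A$ and $B$, so it respects every definition in this article. We therefore consider only extensions of the form $[X,\prec]$. The following lemma takes care of the morphisms, both here and in Section~5.

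\begin{lemma}\label{lem: squeeze}
Let $R$ be an approximating relation for a regular space $X$, and let $f$ be a function from a space $X'$ to $X$. Suppose $h:\RO(X)\to\RO(X')$ satisfies $f^{-1}(U)\subseteq h(U)\subseteq f^{-1}(\cl(U))$ for all $U$. Then $f$ is continuous, and for each $V\in\RO(X)$,
\[
f^{-1}(V)=\bigcup\{h(U)\mid U\mathrel{R}V\},\qquad f^*(V)=\bigvee\{h(U)\mid U\mathrel{R}V\}.
\]
\end{lemma}

\begin{proof}
If $U\mathrel{R}V$, then $f^{-1}(U)\subseteq h(U)\subseteq f^{-1}(V)$, and these sets $f^{-1}(U)$ cover $f^{-1}(V)$. This gives the first formula, and hence continuity. Applying $\Int\,\cl$ gives the second.
\end{proof}

By (\ref{eq: bounds}), the lemma applies to any continuous $f$ with $h=f^*$. If $g:X''\to X'$ is also continuous, then by (\ref{eq: bounds}) used twice it applies to $f\circ g$ with $h=g^*\circ f^*$, so
\begin{equation}\label{eq: composition}
(f\circ g)^*(V)=\bigvee\{g^*f^*(U)\mid U\mathrel{R}V\}.
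\end{equation}

\begin{proposition}\label{prop: morphisms}
The morphisms $[X,\prec]\to[X',\prec']$ are exactly the pairs $(f^*,f^{-1})$, where $f:X'\to X$ is continuous and $f^*$ satisfies {\em (M3)}.
\end{proposition}

\begin{proof}
Let $(\rho,\sigma)$ be a morphism. Then $\sigma=f^{-1}$ for a function $f$, and the equation defining a morphism reads $f^{-1}(V)=\bigcup\{\rho(U)\mid U\prec V\}$. So $f$ is continuous, and $f^*=\rho$ by (M4). Conversely, if $f$ is continuous, then $\rho=f^*$ satisfies this equation and (M4) by Lemma~\ref{lem: squeeze}.
\end{proof}

\subsection{Maximal de Vries extensions}

A union of interpolating relations is interpolating. This justifies the following definition (cf.~\cite{BP03}).

\begin{definition}
For a space $X$, let $\prec_X$ be the largest interpolating relation on $\RO(X)$ contained in $\lhd$. We call a regular space $X$ \emph{strongly regular} if $\prec_X$ is approximating or, equivalently, if some interpolating relation on $\RO(X)$ is approximating.
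\end{definition}

\begin{lemma}\label{lem: largest}
Let $X$ be a space.
\begin{enumerate}
\item The relation $\prec_X$ satisfies {\em (DV1)--(DV6)}.
\item If $f:X'\to X$ is continuous and $U\prec_XV$, then $\neg f^*(\neg U)\prec_{X'}f^*(V)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Axioms (DV2) and (DV6) are clear. For (DV1), (DV3), (DV4), and (DV5), consider in turn the relations
\begin{gather*}
\{(X,X)\},\qquad \{(P,Q)\mid P\subseteq U\prec_XV\subseteq Q\text{ for some }U,V\},\\
\{(U,V_1\cap V_2)\mid U\prec_XV_1,V_2\},\qquad \{(\neg V,\neg U)\mid U\prec_XV\}.
\end{gather*}
All four are contained in $\lhd$. They are interpolating: given $U\prec_XW\prec_XV$ and $U\prec_XW_i\prec_XV_i$, the respective interpolants are $X$, $W$, $W_1\cap W_2$, and $\neg W$. (The third case uses (DV3), which the second provides.) So all four are contained in $\prec_X$.

(2). For $P,Q\in\RO(X')$, put $P\mathrel{R}Q$ if there are $U\prec_XV$ with $P\subseteq f^{-1}(\cl(U))$ and $f^{-1}(V)\subseteq Q$. Then $R$ is contained in $\lhd$. If $U\prec_XW\prec_XV$, then $P\mathrel{R}f^*(W)\mathrel{R}Q$ by (\ref{eq: bounds}). Hence $R$ is contained in $\prec_{X'}$. By (\ref{eq: bounds}) again, $U\prec_XV$ implies $\neg f^*(\neg U)\mathrel{R}f^*(V)$.
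\end{proof}

By (1), a regular space $X$ has a proximity iff it is strongly regular, and then $\prec_X$ is its largest proximity.

\begin{theorem}\label{thm: maximal}
The extension $[X,\prec]$ is maximal iff ${\prec}={\prec_X}$. Setting ${\sf E}(X)=[X,\prec_X]$ and ${\sf E}(f)=(f^*,f^{-1})$ defines a dual equivalence from the category of strongly regular spaces to $\mdeve$.
\end{theorem}

\begin{proof}
The image of an extension determines its topology. So, up to renaming their domains, the extensions $\gamma$ into $\wp(X)$ with image $\RO(X)$ are the $[X,\prec']$ with $\prec'$ a proximity on $X$. A map $\delta$ as in the definition of maximality amounts to a morphism $(\delta,1_{\wp(X)}):[X,\prec']\to[X,\prec]$. By Proposition~\ref{prop: morphisms}, one exists iff the identity of $\RO(X)$ satisfies (M3), that is, iff $\prec'$ is contained in $\prec$. Thus, $[X,\prec]$ is maximal iff $\prec$ is the largest proximity on $X$.

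By Proposition~\ref{prop: morphisms} and Lemma~\ref{lem: largest}(2), $\sf E$ is a bijection from the continuous maps $X'\to X$ to the morphisms ${\sf E}(X)\to{\sf E}(X')$. It preserves identities, and it respects composition by (\ref{eq: composition}). It is essentially surjective by Proposition~\ref{prop: objects} and the first paragraph.
\end{proof}

\section{Normal de Vries extensions}

In this section we show that the normality axiom of \cite{BMO18b} says that $X$ is normal and that $\prec$ is $\lhd$. A filter $F$ of a de Vries algebra is \emph{round} if for each $b\in F$ there is $a\in F$ with $a\prec b$. Round ideals are defined dually. Neither is required to be proper.

\begin{definition}
A de Vries extension $\alpha:A\to B$ is \emph{normal} if, whenever a round filter $F$ and a round ideal $I$ satisfy $\bigwedge\alpha[F]\le\bigvee\alpha[I]$, we have $\bigwedge\alpha[F]\le\alpha(a)$ and $\alpha(b)\le\bigvee\alpha[I]$ for some $a\prec b$. These extensions form the full subcategory $\ndeve$ of $\deve$.
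\end{definition}

\begin{lemma}\label{lem: normal}
The extension $[X,\prec]$ is normal iff for each closed $C$ and open $G\supseteq C$ there are $U,V\in\RO(X)$ with $C\subseteq U\prec V\subseteq G$.
\end{lemma}

\begin{proof}
It suffices to show that the intersections of round filters are the closed sets and the unions of round ideals are the open sets. If $F$ is a round filter, then $\bigcap F=\bigcap\{\cl(U)\mid U\in F\}$ is closed. Conversely, let $C$ be closed. Then
\[
F=\{V\mid C\subseteq U\prec V\text{ for some }U\}
\]
is a round filter with $C\subseteq\bigcap F$. If $x\notin C$, there are $U\prec W\prec V$ with $x\in U$ and $V\cap C=\varnothing$. Then $C\subseteq\neg W\prec\neg U$, so $\neg U$ belongs to $F$ and omits $x$. Thus, $\bigcap F=C$. By (DV5), the round ideals are the sets $\{\neg U\mid U\in F\}$ with $F$ a round filter, and the union of such a set is $X\setminus\bigcap F$.
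\end{proof}

\begin{theorem}\label{thm: normal}
Every normal space is strongly regular. For a de Vries extension $[X,\prec]$, the following are equivalent.
\begin{enumerate}
\item $[X,\prec]$ is normal.
\item $X$ is normal and ${\prec}={\lhd}$.
\item $X$ is normal and $[X,\prec]$ is maximal.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X$ be normal, $C$ closed, and $G\supseteq C$ open. There is an open $U$ with $C\subseteq U$ and $\cl(U)\subseteq G$, and replacing $U$ by $\Int\,\cl(U)$ makes it regular open. Hence $\lhd$ is interpolating and approximating, so $X$ is strongly regular and ${\prec_X}={\lhd}$. Theorem~\ref{thm: maximal} now gives (2)$\Leftrightarrow$(3). Repeating the step for $\cl(U)\subseteq G$ gives $C\subseteq U\lhd V\subseteq G$, so (2)$\Rightarrow$(1) by Lemma~\ref{lem: normal}.

(1)$\Rightarrow$(2). The set $U$ in Lemma~\ref{lem: normal} satisfies $C\subseteq U$ and $\cl(U)\subseteq G$, so $X$ is normal. If $P\lhd Q$, then the lemma with $C=\cl(P)$ and $G=Q$ gives $P\subseteq U\prec V\subseteq Q$, so $P\prec Q$.
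\end{proof}

Thus, the normal de Vries extensions are the ${\sf E}(X)$ with $X$ normal. Restricting Theorem~\ref{thm: maximal} gives the first duality.

\begin{theorem}\label{thm: normal duality}
The functor $\sf E$ is a dual equivalence from $\norm$ to $\ndeve$.
\end{theorem}

\begin{remark}
The formulation in \cite[Thm.~3.2]{BMO18b}, which we have not needed, also follows. Let $Y\supseteq X$ be a compactification and $\alpha:(\RO(Y),\lhd)\to\wp(X)$ its extension, given by $\alpha(P)=P\cap X$. By Lemma~\ref{lem: normal}, $\alpha$ is normal iff for all disjoint closed $C,D\subseteq X$ there are $P\lhd Q$ in $\RO(Y)$ with $C\subseteq P$ and $Q\cap D=\varnothing$. As $Y$ is normal, this says that $C$ and $D$ have disjoint closures in $Y$. That property forces $X$ to be normal, and it characterizes $\beta X$ among the compactifications of a normal space \cite[Cor.~3.6.4]{Eng89}. So $\alpha$ is normal iff $X$ is normal and $Y$ is its Stone-\v{C}ech compactification.
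\end{remark}

\section{Locally compact de Vries extensions}

In this section we read the local compactness axiom of \cite{BMO18b} in the space $X$ and obtain the second duality.

\begin{definition}
Let $\alpha:A\to B$ be a de Vries extension.
\begin{enumerate}
\item Let $I_\alpha$ consist of those $a\in A$ such that every $S\subseteq A$ with $\neg\alpha(\neg a)\le\bigvee\alpha[S]$ has a finite subset with the same property.
\item The extension $\alpha$ is \emph{locally compact} if each $b\in A$ satisfies $\alpha(b)=\bigvee\{\alpha(a)\mid a\in I_\alpha,\ a\prec b\}$.
\item The extensions that are both locally compact and maximal form the full subcategory $\ldeve$ of $\deve$.
\end{enumerate}
\end{definition}

For $\alpha=[X,\prec]$ we have $\neg\alpha(\neg U)=\cl(U)$. Since compactness can be tested on a basis, $I_\alpha$ is the ideal
\[
I_X=\{U\in\RO(X)\mid\cl(U)\text{ is compact}\}.
\]
We write $U\ll V$ if $U\in I_X$ and $U\lhd V$.

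\begin{lemma}\label{lem: way below}
\begin{enumerate}
\item[]
\item If $X$ is locally compact Hausdorff, then $\ll$ is approximating and interpolating, and $X$ is strongly regular.
\item If $\prec$ is a proximity on a regular space $X$, then $U\ll V$ implies $U\prec V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). If $K$ is compact and $G\supseteq K$ is open, there is an open $W\supseteq K$ whose closure is compact and contained in $G$ (see, e.g., \cite[Thm.~3.3.2]{Eng89}). Replacing $W$ by $\Int\,\cl(W)$, we may assume $W\in I_X$. Taking $K$ to be a point shows that $X$ is regular and $\ll$ is approximating. Taking $K=\cl(U)$ shows that $\ll$ is interpolating.

(2). The ideal $\{W\mid W\prec V\}$ covers the compact set $\cl(U)$, so one of its members contains $U$.
\end{proof}

\begin{theorem}\label{thm: locally compact}
For a de Vries extension $\alpha=[X,\prec]$, the following are equivalent.
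\begin{enumerate}
\item $X$ is locally compact.
\item $\alpha$ is locally compact.
\item The ideal $I_\alpha$ is round and $\bigvee\alpha[I_\alpha]=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Each of (2) and (3) implies that $I_X$ covers $X$, which gives (1). Assume (1). By Lemma~\ref{lem: way below}, $\ll$ is approximating and contained in $\prec$. This gives (2) and $\bigcup I_X=X$. If $U\in I_X$, then $U\ll X$, so $U\ll W\ll X$ for some $W$. Thus, $U\prec W\in I_X$, and (3) holds.
\end{proof}

So the objects of $\ldeve$ are the ${\sf E}(X)$ with $X$ locally compact Hausdorff. All such spaces are strongly regular by Lemma~\ref{lem: way below}(1), so Theorem~\ref{thm: maximal} restricts as follows.

\begin{theorem}\label{thm: lc duality}
The functor $\sf E$ is a dual equivalence from $\LKHaus$ to $\ldeve$.
\end{theorem}

\section{Dimov duality for $\LKHaus$}

In this section we derive Dimov duality from Lemmas~\ref{lem: basis} and~\ref{lem: squeeze}, and conclude that $\ldeve$ is equivalent to $\Dim$. We use the axioms in the form given in \cite[Sec.~7]{BMO18b}.

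\begin{definition}
A \emph{Dimov algebra} $(A,\lhd,I)$ consists of a complete Boolean algebra, a relation satisfying (DV1)--(DV5), and an ideal such that:
\begin{enumerate}
\item[(I1)] if $a\in I$ and $a\lhd b$, then $a\lhd c\lhd b$ for some $c\in I$;
\item[(I2)] if $a\wedge c\lhd b\vee\neg c$ for every $c\in I$, then $a\lhd b$;
\item[(I3)] if $b\ne0$, then $a\lhd b$ for some nonzero $a\in I$.
\end{enumerate}
As before, $a\ll b$ means that $a\in I$ and $a\lhd b$. A \emph{Dimov morphism} $\rho:(A,\lhd,I)\to(A',\lhd,I')$ is a map satisfying (M1), (M2), and:
\begin{enumerate}
\item[(D3)] if $a\lhd b$, then $\neg\rho(\neg a)\lhd\rho(b)$;
\item[(D4)] each $c\in I'$ lies below $\rho(a)$ for some $a\in I$;
\item[(D5)] $\rho(b)=\bigvee\{\rho(a)\mid a\ll b\}$.
\end{enumerate}
The category $\Dim$ has composition $(\rho_2\diamond\rho_1)(b)=\bigvee\{\rho_2\rho_1(a)\mid a\ll b\}$.
\end{definition}

\begin{proposition}\label{prop: full}
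Setting ${\sf R}(X)=(\RO(X),\lhd,I_X)$ and ${\sf R}(f)=f^*$ defines a full and faithful contravariant functor ${\sf R}:\LKHaus\to\Dim$.
\end{proposition}

\begin{proof}
Axioms (I1) and (I3) follow from Lemma~\ref{lem: way below}(1). Suppose $U,V$ satisfy the hypothesis of (I2). Given $x\in\cl(U)$, take $W\in I_X$ containing $x$. Then $x\in\cl(U\cap W)\subseteq V\vee\neg W$, so $x\in W\cap(V\vee\neg W)\subseteq V$. Thus, (I2) holds.

Let $f:X'\to X$ be continuous. Then $f^*$ satisfies (D3) by (\ref{eq: bounds}). If $W\in I_{X'}$, then the compact set $f[\cl(W)]$ lies in some $U\in I_X$, so $W\subseteq f^*(U)$, which is (D4). Lemma~\ref{lem: squeeze} for the relation $\ll$ gives (D5). It also shows that $f^*$ determines $f^{-1}$ on a basis, and hence determines $f$. Identities are preserved, and composition is respected by (\ref{eq: composition}). So $\sf R$ is a faithful contravariant functor.

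To see that it is full, let $\rho:{\sf R}(X)\to{\sf R}(X')$ be a Dimov morphism and $x'\in X'$. By (M1), (M2), and (D4), $F=\{U\mid x'\in\rho(U)\}$ is a proper filter meeting $I_X$. By compactness, there is $x\in\bigcap\{\cl(U)\mid U\in F\}$. Every regular open neighborhood $V$ of $x$ belongs to $F$. Indeed, take $U\ll V$ with $x\in U$. Then $x\notin\cl(\neg U)$, so $\neg U\notin F$, and (D3) yields
\[
x'\in X'\setminus\rho(\neg U)=\cl(\neg\rho(\neg U))\subseteq\rho(V).
\]
As $X$ is Hausdorff, it follows that $x$ is unique, and we set $f(x')=x$. By construction, $f^{-1}(U)\subseteq\rho(U)\subseteq f^{-1}(\cl(U))$ for all $U$. So $f$ is continuous and $f^*=\rho$ by Lemma~\ref{lem: squeeze} and (D5).
\end{proof}

\begin{theorem}[Roeper \cite{Roe97}]\label{thm: representation}
Every Dimov algebra $(A,\lhd,I)$ is isomorphic to ${\sf R}(X)$ for some $X\in\LKHaus$.
\end{theorem}

\begin{proof}
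For an ultrafilter $u$ of $A$ that meets $I$, let
\[
u^\circ=\{b\mid a\lhd b\text{ for some }a\in u\}.
\]
This is a filter contained in $u$. Let $X$ be the set of these filters, and put $\alpha(a)=\{x\in X\mid a\in x\}$. If $b\ne0$, then (I3) gives $0\ne a\ll b$, and any ultrafilter containing $a$ yields a point of $\alpha(b)$. So Lemma~\ref{lem: basis} applies: $\alpha:A\to\RO(X)$ is a Boolean isomorphism, and $x\in\cl(\alpha(a))$ iff $\neg a\notin x$. We establish three facts.

\smallskip
(a) \emph{If $b\in x\in X$, then $a\ll b$ for some $a\in x$.} Write $x=u^\circ$ and take $c\in u$ with $c\lhd b$. As $u$ meets $I$, we may assume $c\in I$. By (I1), $c\lhd a\ll b$ for some $a$, and then $a\in x$.

\smallskip
(b) \emph{If $a\lhd b$, then $\cl(\alpha(a))\subseteq\alpha(b)$.} Let $x=u^\circ\in\cl(\alpha(a))$. By (a), there is $c\in x\cap I$. Since $\alpha(c)$ is a neighborhood of $x$, we have $x\in\cl(\alpha(a\wedge c))$, that is, $\neg(a\wedge c)\notin x$. By (I1), $a\wedge c\lhd d\lhd b$ for some $d$. From $\neg d\lhd\neg(a\wedge c)$ we get $\neg d\notin u$. So $d\in u$, and $b\in x$.

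\smallskip
(c) \emph{If $a\in I$ and $\cl(\alpha(a))\subseteq\bigcup\alpha[S]$, then $a\le d_1\vee\dots\vee d_n$ for some $n\ge0$ and $d_i\lhd s_i\in S$.} Otherwise, the prime ideal theorem gives an ultrafilter $u$ that contains $a$ but no $d$ with $d\lhd s\in S$. Then $\neg a\notin u^\circ$ and $u^\circ\cap S=\varnothing$. So $u^\circ$ lies in $\cl(\alpha(a))$ but not in $\bigcup\alpha[S]$, a contradiction.

\smallskip
The space $X$ is $T_0$ by construction. By (a) and (b), each point has a basis of closed neighborhoods, so $X$ is Hausdorff. In the situation of (c), fact (b) gives
\[
\cl(\alpha(a))\subseteq\bigcup_{i=1}^n\cl(\alpha(d_i))\subseteq\bigcup_{i=1}^n\alpha(s_i).
\]
Hence $\alpha[I]\subseteq I_X$. By (a), the ideal $\alpha[I]$ covers $X$. So $X$ is locally compact and each compact set lies in a member of $\alpha[I]$, which gives $\alpha[I]=I_X$.

It remains to prove the converse of (b). Let $\cl(\alpha(a))\subseteq\alpha(b)$ and $c\in I$. Applying (c) to $a\wedge c$ and $S=\{b\}$ gives $a\wedge c\lhd b\le b\vee\neg c$. Thus, $a\lhd b$ by (I2).
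\end{proof}

For $\alpha:A\to B$ in $\ldeve$, let $a\lhd_\alpha b$ mean that $a\wedge c\prec b\vee\neg c$ for all $c\in I_\alpha$. As in \cite{BMO18b}, put ${\sf D}(\alpha)=(A,\lhd_\alpha,I_\alpha)$ and ${\sf D}(\rho,\sigma)=\rho$.

\begin{theorem}
The functor ${\sf R}:\LKHaus\to\Dim$ is a dual equivalence, and ${\sf D}:\ldeve\to\Dim$ is an equivalence.
\end{theorem}

\begin{proof}
The first statement combines Proposition~\ref{prop: full} and Theorem~\ref{thm: representation}. Let $\alpha={\sf E}(X)$ with $X\in\LKHaus$. By Lemma~\ref{lem: way below}(2), $U\lhd_\alpha V$ iff $U\cap W\lhd V\vee\neg W$ for all $W\in I_X$. By (I2) and (DV3), this holds iff $U\lhd V$. So $\sf D$ sends ${\sf E}(X)$ to ${\sf R}(X)$ and ${\sf E}(f)$ to ${\sf R}(f)$. Up to renaming, these are all the objects and morphisms of $\ldeve$. Therefore, $\sf D$ is a functor with ${\sf D}\circ{\sf E}={\sf R}$. Since $\sf E$ and $\sf R$ are dual equivalences, $\sf D$ is an equivalence.
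\end{proof}

\end{document}
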